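# The Melnikov Problem for PDE's and the Implicit Function Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bricmont, Kupiainen and Schenkel on the persistence of elliptic tori in infinite dimensional Hamiltonian systems with multiple normal frequencies. After a change of unknowns built from a paraproduct, one application of the ordinary implicit function theorem yields the torus, its Floquet frame and its Floquet matrix. There is no induction on scales, and no KAM theorem is used. The original statement also asserts analyticity in the coupling constant. We show by an example that this clause is false as printed, and we prove it in corrected form.

## 1. Introduction

This paper is concerned with the Melnikov problem: does a low dimensional elliptic torus of an integrable system survive a small perturbation? The model to keep in mind is the wave equation
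$$\partial_t^2\psi=\partial_x^2\psi-a\psi-\psi^3,\qquad a>0,$$
where finitely many modes span the torus and the others oscillate with the normal frequencies $\sqrt{k^2+a}$.

For simple normal frequencies, the problem was solved by KAM iteration, in finite dimension by Eliasson [E] and in infinite dimension by Kuksin, Wayne and Pöschel [K, W, P]. Periodic boundary conditions make the frequencies double. Craig and Wayne [CW] found periodic solutions in that case, and Bourgain [B1, B2] quasi-periodic ones, by combining Newton's method with a multiscale analysis. You and Chierchia [Y, CY] then adapted the KAM iteration to multiple frequencies, and Bricmont, Kupiainen and Schenkel [BKS] gave a renormalization group proof based on [BGK]. Each of these arguments is an infinite induction in which the resonances have to be reconsidered at every step.

Another approach to the loss of derivatives rests on Bony's paraproducts [Bo]; see Hörmander [H] and Delort [D]. Alazard and Shao [AS1] used it to obtain maximal tori of Sobolev regularity from a standard fixed point theorem, and mentioned the Melnikov problem as a possible extension. In [AS2] they treated matrix reducibility and forced hyperbolic systems under parity assumptions. An analytic fixed point argument with Fourier paraproducts and cut off divisors also appears in the recent preprint [PR, §2.1.6]. Here we use this approach to prove the main theorem of [BKS].

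We first recall the setting. Let $1\le d_k\le\bar d$ for $k\geq1$, and let $\mathcal R_s$ be the space of sequences $x=(x_k)_{k\ge1}$, $x_k\in\mathbb R^{d_k}$, with norm $\sum_k k^s|x_k|$. The Hamiltonian is
$$H=\omega\cdot I+\tfrac12I\cdot gI+\tfrac12\sum_{k\ge1}\bigl(\mu_k^2|x_k|^2+|y_k|^2\bigr)+\lambda U(\phi,I,x),$$
where $(\phi,I)\in\mathbb T^d\times\mathbb R^d$ and $g$ is real, symmetric and invertible. Put $D=\omega\cdot\partial_\varphi$. An invariant torus with frequency $\omega$ is described by a map $\mathcal T=(\Phi,J,Z):\mathbb T^d\to\mathbb R^d\times\mathbb R^d\times\mathcal R_s$ such that
$$D\Phi=gJ+\lambda\partial_IU,\qquad DJ=-\lambda\partial_\phi U,\qquad (D^2+\mu_k^2)Z_k=-\lambda\partial_{x_k}U,\tag{1.1}$$
the derivatives of $U$ being taken at $(\varphi+\Phi,J,Z)$. The translations $\mathcal T\mapsto\mathcal T(\cdot-\beta)-(\beta,0,0)$ act on the solutions. The hypotheses are those of [BKS].

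**(H1) The frequencies.** The $\mu_k$ are distinct, and $\mu_k\ge ck^\gamma$ for some $c>0$ and $\gamma\ge1$. If $\gamma>1$, then $\mu_{k'}-\mu_k\ge c(k'^\gamma-k^\gamma)$ for $k'>k$. If $\gamma=1$, then $\mu_{k+l}-\mu_k=c_l(1+O(k^{-\xi}))$ for $l\ge1$, with $c_l>0$ and $\xi>0$.

**(H2) The perturbation.** $U$ is real analytic near $\mathbb T^d\times\{0\}\times\{0\}$ in $\mathbb T^d\times\mathbb R^d\times\mathcal R_0$. For some $s,\xi>0$, the gradient $\partial_xU$ maps a neighborhood of this torus in $\mathbb T^d\times\mathbb R^d\times\mathcal R_s$ into a bounded subset of $\mathcal R_{s+\xi-\gamma}$.

Throughout, $\langle q\rangle=1+|q|$, and Fourier series are written $v=\sum_q\hat v(q)e^{iq\cdot\varphi}$.

**Theorem 1.1.** *Assume (H1) and (H2). There are $\sigma,\tau>0$ such that, given an open ball $\Omega\subset\mathbb R^d$, a number $\varepsilon>0$ and an integer $m\ge1$, one can find $\lambda_0,\rho>0$ with the following properties. For $\lambda\in\mathbb C$, $|\lambda|<\lambda_0$, there are sets $\Omega^*_\lambda\subset\Omega$ of admissible frequencies with*
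$$\operatorname{meas}(\Omega\setminus\Omega^*_\lambda)<\varepsilon,$$
*and functions $\mathcal T(\omega,\lambda)$, $\omega\in\Omega$, which are bounded and holomorphic in $|\operatorname{Im}\varphi|<\sigma$, are of class $C^m$ in $(\omega,\lambda)$, and vanish for $\lambda=0$. Whenever $\omega\in\Omega^*_\lambda$:*

*(a) $\mathcal T(\omega,\lambda)$ solves (1.1). For real $\lambda$ it is real, hence real analytic in $\varphi$.*

*(b) For real $\lambda$ it is, up to translations, the only real solution with $\sum_q\langle q\rangle^{\tau+1}|\hat{\mathcal T}(q)|<\rho$.*

*(c) $\partial_{\bar\lambda}\mathcal T(\omega,\lambda)=0$. In particular, the solution is analytic in $\lambda$ on every open subset of the disc throughout which $\omega$ is admissible.*

To recover the formulation of [BKS], apply the theorem to the ball $|\omega|<n$ with $\varepsilon=1/n$. Choose the thresholds $\lambda_n$ decreasing to zero, and use the $n$-th set when $\lambda_{n+1}\le|\lambda|<\lambda_n$. Then $\operatorname{meas}(\Omega\setminus\Omega^*_\lambda)\to0$ as $\lambda\to0$, for every bounded $\Omega$.

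The statement departs from [BKS, Theorem 1.1] on one point. There, the solution with a fixed frequency is said to be analytic for all small $\lambda$, without the proviso in (c). That assertion is false: in Section 2 we give an example where, for almost every $\omega$, there is no solution at all for a dense set of small $\lambda$. Existence, uniqueness, analyticity in $\varphi$ and the measure estimate are proved here under the original hypotheses.

The proof has three unknowns: the torus, a frame $W$ in which the linearized flow has constant coefficients, and the matrix $M$ of these coefficients. Solving for such objects together goes back to Moser [M]. From [AS1, AS2] we take the paraproduct substitution, the extension of the inverse divisors to all $\omega$, and the way the errors are shown to vanish. The use of determinants for multiple frequencies comes from [Y, CY], and the identity (5.1) is the familiar consequence of translation invariance, called a Ward identity in [BGK].

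What makes the argument short is that the directions $(\phi,I)$ are treated as one more block, of frequency zero, and that $M$ is an arbitrary block diagonal matrix. Thus no separate KAM theorem is needed for $(\Phi,J)$. Nothing has to be symplectic or hermitian, and no eigenvalues have to be tracked. Since $M$ is smooth on all of $\Omega$, frequencies are removed only once. Finally, in $\ell^1$ Fourier norms the paraproduct estimates reduce to the triangle inequality, and we prove all of them.

Section 2 contains the example. The fixed point equation is derived in Section 3, and the spaces and estimates are given in Section 4. The equation is solved in Section 5, and the measure of $\Omega^*_\lambda$ is estimated in Section 6. Section 7 completes the proof of Theorem 1.1. Two elementary consequences of the hypotheses are checked in the Appendix.

## 2. The Dependence on $\lambda$

The perturbed normal frequencies move with $\lambda$, so a fixed $\omega$ need not remain nonresonant. For this reason elliptic tori are usually constructed for a Cantor set of couplings; see for instance [GG]. The following example shows that the restriction is necessary under (H1) and (H2). It is not used in the proof of Theorem 1.1.

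Take $d=4$, $d_k=1$ and $\mu_k=k$. Split vectors of $\mathbb R^4$ as $I=(I',I'')\in\mathbb R^2\times\mathbb R^2$, and set
$$g(I',I'')=(I'',I'),\qquad U=\tfrac12x_1^2+x_1\sum_{q\in\mathbb Z^2}e^{-|q|}e^{iq\cdot\phi'}.$$
Both hypotheses hold. Let $\omega$ have rationally independent components, let $\lambda$ be real, and let $\mathcal T$ solve (1.1). From $DJ''=0$ and $D\Phi'=J''$ we get that $J''=0$ and that $\Phi'$ is constant. The equation for $Z_1$ becomes
$$\bigl(1+\lambda-(\omega'\cdot q)^2\bigr)\hat Z_1(q,0)=-\lambda e^{-|q|+iq\cdot\Phi'}.$$
Multiplying the equations for $q$ and $-q$ gives
$$\bigl(1+\lambda-(\omega'\cdot q)^2\bigr)^2\,\hat Z_1(q,0)\hat Z_1(-q,0)=\lambda^2e^{-2|q|}.\tag{2.1}$$
So there is no solution when $\lambda=(\omega'\cdot q)^2-1\neq0$, and these values are dense in $(-1,1)$.

Nor are the solutions which do exist restrictions of an analytic family. If a family analytic in a disc around $\lambda_*\in(-1,1)$ solved (1.1) for real values of $\lambda$ accumulating at $\lambda_*$, then (2.1) would hold in the whole disc for every $q$, which is impossible.

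## 3. The Fixed Point Scheme

The computations in this section are algebraic. They are justified in Sections 4 and 5.

We begin by writing (1.1) as a first order system. Set $\mu_0=0$, $\mu_{-k}=-\mu_k$, $X_0=\mathbb C^{2d}$ and $X_{\pm k}=\mathbb C^{d_k}$. The new unknown $K=(K_j)_{j\in\mathbb Z}$, with $K_j(\varphi)\in X_j$, is
$$K_0=(\Phi,J),\qquad K_j=Z_{|j|}-i\mu_j^{-1}DZ_{|j|}\quad(j\ne0),$$
so that $Z_k=\frac12(K_k+K_{-k})$. Then (1.1) is equivalent to
$$\nabla K=NK+\lambda P(K).\tag{3.1}$$
Here $(\nabla K)_j=(D-i\mu_j)K_j$. The nilpotent matrix $N$ acts on $X_0$ by $(\Phi,J)\mapsto(gJ,0)$ and vanishes on the other blocks. The map $P$, whose dependence on $\varphi$ is left implicit, has components $(\partial_IU,-\partial_\phi U)$ for $j=0$ and $i\mu_j^{-1}\partial_{x_{|j|}}U$ for $j\ne0$.

A matrix valued function $B$ has *entries* $\hat B(q)_{jk}:X_k\to X_j$. We regard a vector as a matrix with a single column, labelled $k=*$, with $X_*=\mathbb C$ and $\mu_*=0$. In both cases, we let $\nabla$ multiply the entry $(q,j,k)$ by $i\theta$, where
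$$\theta=\omega\cdot q-\mu_j+\mu_k .$$
An entry is called *resonant* if $q=0$ and $\mu_j=\mu_k$, and $\Pi$ denotes the projection on the resonant entries. Its range consists of the constant vectors in $X_0$, or of the constant block diagonal matrices.

Let $A=N+\lambda P'(K)$. We look for $K$, a matrix valued function $W$ close to $1$, and a constant matrix $M=\operatorname{diag}(M_j)$ close to $N$, for which the two errors
$$e=\nabla K-NK-\lambda P(K),\qquad E=\nabla W-AW+WM$$
vanish. Define the paraproduct by
$$\widehat{T_Av}(q)=\sum_{|p|\le|q|/2}\hat A(p)\hat v(q-p).$$
For constant $A$ this is the ordinary product. Since $\theta$ is additive under multiplication of entries, $\nabla$ obeys the Leibniz rule for products and for paraproducts.

We trade $K$ and $W$ for a vector $b$ and a matrix $B$ by setting
$$K=T_Wb,\qquad W=1+T_WB.\tag{3.2}$$
Introduce the remainders
$$S=T_AT_W-T_{AW},\qquad R(K)=P(K)-T_{P'(K)}K .$$
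The Leibniz rule and the relation $\nabla W=AW-WM+E$ give, for any vector or matrix $v$,
$$(\nabla-T_A)T_Wv=T_W(\nabla v-Mv)+T_Ev-Sv.\tag{3.3}$$
On the other hand, by (3.2),
$$\begin{aligned}e&=(\nabla-T_A)T_Wb-\lambda R(K),\\ E&=(\nabla-T_A)T_WB+T_W(BM)+M-AW+T_A(W-1).\end{aligned}$$
Inserting (3.3), we arrive at the two basic identities
$$e=T_W(Lb-f)+T_Eb,\qquad E=T_W(LB-F)+T_EB,\tag{3.4}$$
where
$$\begin{aligned}Lb&=\nabla b-Mb,& f&=T_W^{-1}\bigl(Sb+\lambda R(K)\bigr),\\ LB&=\nabla B-MB+BM,\qquad& F&=T_W^{-1}\bigl(SB+AW-T_A(W-1)-M\bigr).\end{aligned}$$
We shall see that $f$ and $F$ are smoother than $b$ and $B$, respectively. This gain pays for the inversion of $L$.

With $M_*=0$, the operator $L$ acts on the entry $(q,j,k)$ by
$$L_{qjk}:z\mapsto i\theta z-M_jz+zM_k,$$
in a space of dimension at most $\bar n=(2d+\bar d)^2$. For $0<\kappa\le1$, the nonresonance condition is
$$|\det L_{qjk}|\ge\eta_q:=\kappa\langle q\rangle^{-\tau}\quad\text{for every nonresonant entry.}\tag{3.5}$$
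Fix a smooth function $\chi:\mathbb C\to[0,1]$ which vanishes near $0$ and equals $1$ for $|z|\ge\frac12$. Let $G=G(\omega,M)$ vanish on the resonant entries and act on the others by
$$G_{qjk}=\chi(\eta_q^{-1}\det L_{qjk})\,L_{qjk}^{-1}.$$
This is defined for all $\omega$ and $M$. When (3.5) holds, $LG=GL=1-\Pi$.

It remains to prescribe $\Pi K$. We require $\Phi$ to have mean zero, and the first equation of (1.1) to hold on average. With $\int$ denoting the mean over $\mathbb T^d$, this reads
$$\Pi K=\lambda Q(K),\qquad Q(K)=\Bigl(0,-g^{-1}\!\int\partial_IU\Bigr)\in X_0.\tag{3.6}$$
The equation we shall solve for $u=(b,B,M)$ is therefore
$$u=\mathcal F(u,\omega,\lambda):=\bigl(Gf+\Pi(b-K)+\lambda Q(K),\ \ GF,\ \ M+\Pi F\bigr).\tag{3.7}$$
Since $\Pi G=0$, each of its solutions satisfies (3.6), as well as $\Pi F=0$.

## 4. Spaces

As in [BKS], we use the bound in (H2) on a complex neighborhood. The Appendix shows that this follows from the bound at real points, after halving $\xi$. Decreasing $\xi$ further, we assume that it is the same in both hypotheses, that $\xi\le1$, and that $\xi\le\gamma-1$ if $\gamma>1$.

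Let $X$ be the space of sequences $y_j\in X_j$ with norm $\sum_j\langle j\rangle^s|y_j|$, and let $X^+$ be the same space with $s+\xi$ in place of $s$. Let $\mathcal A$ be the space of matrices with norm
$$|B|=\sup_k\ \langle k\rangle^{-s}\sum_j\langle j\rangle^{s+\xi}|B_{jk}|.$$
The blocks have bounded dimension, so this norm is equivalent to that of $\mathcal L(X,X^+)$. It makes $\mathcal A$ a Banach algebra acting on $X$. When needed we adjoin the identity, with norm $1$. The block diagonal matrices form a closed subspace $\mathcal A_{\rm diag}$, on which
$$|M_j|\le\langle j\rangle^{-\xi}|M|.\tag{4.1}$$

By (H2) and the bound $\mu_k\ge ck^\gamma$, the map $P$ is bounded and holomorphic with values in $X^+$, for $y$ in a ball of $X$ and $|\operatorname{Im}\varphi|<2\sigma$, with some $\sigma>0$. Cauchy's estimates give an expansion in symmetric multilinear maps $X^n\to X^+$,
$$P(\varphi,y)=\sum_{n\ge0}\sum_qe^{iq\cdot\varphi}P_n(q)(y,\dots,y),\qquad\sum_qe^{\sigma|q|}\langle q\rangle^r|P_n(q)|\le C_r(2\rho_0)^{-n},\tag{4.2}$$
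for all $r\ge0$, with $\rho_0>0$ independent of $r$.

We denote by $\mathcal X_r$ and $\mathcal A_r$ the spaces of functions on $\mathbb T^d$, with values in $X$ and $\mathcal A$, normed by
$$\|v\|_r=\sum_qe^{\sigma|q|}\langle q\rangle^r|\hat v(q)|.$$
These norms are submultiplicative. By (4.2), $P(K)$, $P'(K)$ and $P''(K)$ are therefore bounded and holomorphic functions of $K$, in the norm $\|\cdot\|_r$, on the ball $\|K\|_r\le\rho_0$. The Leibniz rule for $\nabla$ is valid whenever both factors and their images under $\nabla$ have finite norm $\|\cdot\|_0$, since all sums then converge absolutely.

**Lemma 4.1.** *Let $r,t\ge0$. For any matrix valued $A,W$ and any vector or matrix valued $v$,*
$$\|T_Av\|_r\le2^r\|A\|_0\|v\|_r,\qquad\|Av-T_Av\|_r\le2^r\|A\|_r\|v\|_0,\tag{4.3}$$
$$\|(T_AT_W-T_{AW})v\|_{r+t}\le4^{r+t}\|A\|_t\|W\|_t\|v\|_r.\tag{4.4}$$
*Moreover, $R$ is holomorphic from the ball $\|K\|_r<\rho_0$ of $\mathcal X_r$ into $\mathcal X_{2r}$.*

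**Proof.** The weight $e^{\sigma|q|}$ is submultiplicative, so only the powers of $\langle q\rangle$ need attention. A term $\hat A(p)\hat v(q-p)$ satisfies $|q|\le2|q-p|$ if it occurs in $T_Av$, and $|q|\le2|p|$ if it does not. This gives (4.3).

Next consider a term $\hat A(q_1)\hat W(q_2)\hat v(q_3)$, and let $q=q_1+q_2+q_3$. It occurs in $T_AT_Wv$ when $|q_1|\le|q|/2$ and $|q_2|\le|q-q_1|/2$. It occurs in $T_{AW}v$ when $|q_1+q_2|\le|q|/2$. In either case $|q_3|\ge|q|/4$. If $|q_1|,|q_2|\le|q|/4$, it occurs in both and cancels. Every surviving term thus has $|q|\le4|q_3|$ and $|q|\le4\max(|q_1|,|q_2|)$, which gives (4.4).

Finally, let $n\ge1$ and $q=q_0+\dots+q_n$. By symmetry of $P_n$, the term $P_n(q_0)(\hat K(q_1),\dots,\hat K(q_n))$ enters $R(K)$ with coefficient $1-l$, where $l$ is the number of indices $i\ge1$ with $|q-q_i|\le|q|/2$. We claim that if $l\ne1$, then either $q_0$, or two of $q_1,\dots,q_n$, have length at least $|q|/(2n)$.

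This is clear if $l\ge2$. If $l=0$, remove the longest of $q_1,\dots,q_n$. The remaining $n$ vectors, $q_0$ included, have a sum longer than $|q|/2$. One of them therefore has length at least $|q|/(2n)$, and the claim follows.

Hence $\langle q\rangle^{2r}\le(2n)^{2r}\langle q_0\rangle^{2r}\prod_{i\ge1}\langle q_i\rangle^r$ in every nonzero term. By (4.2), the part of $R$ of degree $n$ is bounded in $\mathcal X_{2r}$ by $Cn(2n)^{2r}(2\rho_0)^{-n}\|K\|_r^n$, which is summable. The part of degree zero belongs to every $\mathcal X_t$. ∎

We may assume $m>\bar n$ in Theorem 1.1. We fix
$$\tau=2\bar n(d+3)/\xi,\qquad\nu=(m+2)(\tau+1).$$
The constant $\kappa$ will be chosen in terms of $\Omega$ and $\varepsilon$, and $\lambda_0$ is chosen last. Except in Section 6, constants may depend on $\kappa$.

**Lemma 4.2.** *For $M$ in a bounded subset of $\mathcal A_{\rm diag}$, one has $\|Gv\|_r\le C\|v\|_{r+\tau}$. As an operator $\mathcal X_{r+\nu}\to\mathcal X_r$ or $\mathcal A_{r+\nu}\to\mathcal A_r$, $G$ is a $C^m$ function of $(\omega,M)$ in the real sense.*

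**Proof.** View $G_{qjk}$ as a function of $(\theta,M_j,M_k)$. Where $|\theta|\ge2|M|+2$, it equals $L_{qjk}^{-1}$, and its derivatives of each order are uniformly bounded. Elsewhere $L_{qjk}$ is bounded, and $G_{qjk}$ is its adjugate multiplied by $\chi(z/\eta_q)/z$, with $z=\det L_{qjk}$. The derivatives of order $l$ are then $O(\eta_q^{-l-1})$.

Since $\partial_\omega\theta=q$, the derivatives of $G_{qjk}$ of order $l$ in $(\omega,M)$ are $O(\langle q\rangle^{l+(l+1)\tau})$, uniformly in $j,k$. The exponent equals $\tau$ for $l=0$ and is at most $\nu$ for $l\le m+1$. Our norms are increasing functions of the norms of the entries. This gives the first claim, and the second follows from Taylor's formula applied to each entry. ∎

## 5. Solution of the Fixed Point Equation

**Proposition 5.1.** *Let $u_0=(0,0,N)$. For each $\kappa$ there is $\lambda_0>0$ such that the following holds for $\omega\in\Omega$ and $|\lambda|<\lambda_0$.*

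*(a) Equation (3.7) has a solution $u(\omega,\lambda)\in\mathcal X_{2\nu}\times\mathcal A_\nu\times\mathcal A_{\rm diag}$ of class $C^m$. The function $u-u_0$ and its $\omega$-derivatives of order at most $\bar n$ are $O(|\lambda|)$, uniformly on $\Omega$.*

*(b) If (3.5) holds for $M=M(\omega,\lambda)$, then $E=0$ and $e=0$.*

### 5.1. Existence of the Fixed Point

Let $u$ be close to $u_0$. The second equation in (3.2) is solved by
$$W=\sum_{n\ge0}W_n,\qquad W_0=1,\quad W_{n+1}=T_{W_n}B .$$
By (4.3), $\|W_n\|_0\le\|B\|_0^n$ and $\|W_{n+1}\|_\nu\le2^\nu\|B\|_0^n\|B\|_\nu$. So $W-1\in\mathcal A_\nu$ is small and holomorphic in $B$, and $T_W=1+T_{W-1}$ is invertible on $\mathcal X_r$ and $\mathcal A_r$ for $r\le3\nu$. Also $K\in\mathcal X_{2\nu}$ is small, and hence $A\in\mathcal A_{2\nu}$. Lemma 4.1 now gives
$$Sb\in\mathcal X_{3\nu},\qquad R(K)\in\mathcal X_{4\nu},\qquad SB\in\mathcal A_{2\nu},$$
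$$AW-T_A(W-1)=A+(A-T_A)(W-1)\in\mathcal A_{2\nu}.$$
Thus $f\in\mathcal X_{3\nu}$ and $F\in\mathcal A_{2\nu}$. Both are holomorphic in $(u,\lambda)$ and independent of $\omega$. By Lemma 4.2, $\mathcal F$ is a $C^m$ map with values in $\mathcal X_{2\nu}\times\mathcal A_\nu\times\mathcal A_{\rm diag}$.

For $\lambda=0$, the matrix $A=N$ is constant, so that
$$S=0,\qquad f=0,\qquad F=T_W^{-1}(N-M)=N-M+O(\|u-u_0\|^2).$$
Since $G(N-M)=0$ and $b-K=-T_{W-1}b$, it follows that
$$\mathcal F(u,\omega,0)=u_0+O(\|u-u_0\|^2).$$
Hence, at $\lambda=0$ and for every $\omega$, the point $u_0$ is a fixed point at which $\partial_u\mathcal F=0$. The implicit function theorem gives a $C^m$ solution on a neighborhood of the compact set $\overline\Omega\times\{0\}$. As $u(\omega,0)=u_0$ and $m>\bar n$, the bounds in (a) follow.

### 5.2. The Errors Vanish

Assume (3.5). Then (3.7) and $LG=1-\Pi$ show that $LB=F$, and that $y:=Lb-f$ is a constant vector in $X_0$. In particular, $\|\nabla B\|_0$ and $\|\nabla b\|_0$ are finite. The Leibniz rule gives $\|\nabla W_n\|_0\le n\|B\|_0^{n-1}\|\nabla B\|_0$, so $\|\nabla W\|_0$ and $\|E\|_0$ are finite as well. This justifies (3.3) and (3.4).

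The second identity in (3.4) now reads $E=T_EB$. Hence $\|E\|_0\le\|E\|_0\|B\|_0$, and $E=0$. The first identity becomes
$$e=T_Wy=\hat W(0)y .$$
So $e$ is constant, and $(\Phi,J,Z)$ satisfies (1.1) up to additive constants. By averaging, the component of $e$ in $X_0$ is
$$e_0=\Bigl(-\int(gJ+\lambda\partial_IU),\ \ \lambda\int\partial_\phi U\Bigr).$$
Its first half vanishes by (3.6). For the second half, let $\partial_l=\partial/\partial\varphi_l$ and expand $\int\partial_l[U(\varphi+\Phi,J,Z)]=0$ by the chain rule. Substitute (1.1), noting that the additive constants drop out because they multiply derivatives. The result is
$$\lambda\int\partial_{\phi_l}U=\int\bigl(DJ\cdot\partial_l\Phi-D\Phi\cdot\partial_lJ+gJ\cdot\partial_lJ\bigr)+\sum_{k\ge1}\int(D^2+\mu_k^2)Z_k\cdot\partial_lZ_k.\tag{5.1}$$
Each integral on the right vanishes by integration by parts. Therefore $\hat W(0)_{00}\,y=e_0=0$. The block $\hat W(0)_{00}$ is close to the identity, so $y=0$ and $e=0$. ∎

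## 6. Measure Estimate

Let $\Omega^*_\lambda$ be the set of $\omega\in\Omega$ for which (3.5) holds with $M=M(\omega,\lambda)$. It is relatively closed in $\Omega$. In this section, $C$ may depend on $\Omega$ but not on $\kappa$.

**Proposition 6.1.** *If $\kappa$ is small, and $|\lambda|$ is small in terms of $\kappa$, then $\operatorname{meas}(\Omega\setminus\Omega^*_\lambda)\le C\kappa^{\xi/(2\bar n)}$.*

We use two elementary facts. The first, checked in the Appendix, is that (H1) provides $c_*\ge0$ such that for all $j,k\in\mathbb Z$,
$$|j-k|\le C|\mu_j-\mu_k|,\qquad|\mu_j-\mu_k-c_*(j-k)|\le C|\mu_j-\mu_k|^2\langle j\rangle^{-\xi}.\tag{6.1}$$
The second is a classical sublevel estimate, cf. [Py]. If $h$ is real and $|h^{(n)}|\ge\frac12$ on an interval, then on that interval
$$\operatorname{meas}\{|h|\le\eta\}\le C_n\eta^{1/n}.\tag{6.2}$$
Indeed, if the measure exceeds $2n\ell$, the set contains $n+1$ points at mutual distances at least $\ell$. The $n$-th divided difference of $h$ at these points is a value of $h^{(n)}/n!$, and its modulus is at most $(n+1)\eta\ell^{-n}$. Thus $\ell^n\le2(n+1)!\,\eta$.

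**Proof of Proposition 6.1.** Let $n\le\bar n$ be the dimension of the space on which $L_{qjk}$ acts, and write
$$\Delta:=i^{-n}\det L_{qjk}=\theta^n+\sum_{l<n}a_l\,\theta^l.$$
The $a_l$ are polynomials in the elements of $M_j$ and $M_k$, taken from a finite list. They vanish for $M=N$, because $z\mapsto N_jz-zN_k$ is nilpotent. By Proposition 5.1(a), they tend to zero in $C^{\bar n}(\Omega)$ as $\lambda\to0$, uniformly in $j,k$.

By (6.1), there is $0<\theta_0\le1$ which bounds all nonzero differences $|\mu_j-\mu_k|$ from below. For small $\lambda$ we have $|\Delta|\ge\frac12\theta_0^{\bar n}$ wherever $|\theta|\ge\theta_0$. If $\kappa\le\frac12\theta_0^{\bar n}$, condition (3.5) can therefore fail only when $q\ne0$ and $|\theta|<1$. By (6.1), this forces
$$|\mu_j-\mu_k|\le C|q|,\qquad|j-k|\le C|q|.\tag{6.3}$$
Here and below, the label $k=*$ is counted as a second copy of $k=0$. Fix $q\ne0$ and put $\delta=\eta_q^{1/\bar n}\le1$.

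Consider first the entries with $|j|\le\delta^{-1/2}$. At most $C|q|\delta^{-1/2}$ of them satisfy (6.3). On the convex set $\Omega\cap\{|\theta|<1\}$, the $n$-th derivative of $\operatorname{Re}\Delta$ in the direction $q/|q|$ is $|q|^n(n!+o(1))$ as $\lambda\to0$, uniformly in the entry. It is thus at least $\frac12$. By (6.2) and Fubini's theorem, each entry excludes a set of measure at most $C\delta$. Together they exclude at most $C|q|\delta^{1/2}$.

Now let $|j|>\delta^{-1/2}$. From (4.1), (6.3) and $\langle j\rangle\le\langle k\rangle\langle j-k\rangle$ we get $|M_j|+|M_k|\le C|q|\delta^{\xi/2}$. If (3.5) fails, $L_{qjk}$ has an eigenvalue of modulus less than $\delta$, and so $|\theta|\le\delta+|M_j|+|M_k|$. With (6.1), this yields
$$|\omega\cdot q-c_*(j-k)|\le C|q|^2\delta^{\xi/2}.$$
This slab depends on $j,k$ only through $j-k$, which takes at most $C|q|$ values. All these entries together therefore exclude measure at most $C|q|^2\delta^{\xi/2}$.

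Summing over $q$, and using $\xi\le1$ and the choice of $\tau$, we obtain
$$\operatorname{meas}(\Omega\setminus\Omega^*_\lambda)\le C\sum_{q\neq0}|q|^2\eta_q^{\xi/(2\bar n)}\le C\kappa^{\xi/(2\bar n)}\sum_q\langle q\rangle^{-d-1}.\qquad∎$$

## 7. Proof of Theorem 1.1

Choose $\kappa$ so that the bound in Proposition 6.1 is less than $\varepsilon$, and then take $\lambda_0$ small. Let $\mathcal T(\omega,\lambda)$ be given by $K=T_Wb$, with $u$ as in Proposition 5.1. It is of class $C^m$ in $(\omega,\lambda)$ and holomorphic in $|\operatorname{Im}\varphi|<\sigma$, and $\|K\|_{2\nu}=O(|\lambda|)$. For $\omega\in\Omega^*_\lambda$ it solves (1.1), since $e=0$. We fix such an $\omega$ and prove uniqueness, reality and (c).

Write $\|\cdot\|^\circ_r$ for the norms of Section 4 with $\sigma$ replaced by $0$. The bounds on $P$ and $G$ hold in these norms too. Let $\tilde K$ be any solution of (3.1), possibly complex, with $\int\tilde\Phi=0$ and $\|\tilde K\|_\tau^\circ\le\rho_0$. We show that $w=\tilde K-K$ vanishes. By Taylor's formula,
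$$\nabla w=Aw+\lambda\Xi,\qquad\Xi=\int_0^1(1-t)P''(K+tw)(w,w)\,dt .$$
Since $\langle p+q\rangle^\tau\le2^\tau(\langle p\rangle^\tau+\langle q\rangle^\tau)$, we have
$$\|\Xi\|^\circ_\tau\le C\|w\|^\circ_\tau\|w\|^\circ_0\le C\|w\|^\circ_0 .$$
The Neumann series shows that $\|W^{-1}-1\|_\nu=O(|\lambda|)$ and that $\|\nabla W^{-1}\|_0$ is finite. Because $E=0$, the function $v=W^{-1}w$ satisfies $Lv=\lambda W^{-1}\Xi$, and so $(1-\Pi)v=\lambda GW^{-1}\Xi$. Moreover, both $K$ and $\tilde K$ satisfy (3.6). Therefore
$$w=\lambda\bigl(Q(\tilde K)-Q(K)\bigr)+\lambda GW^{-1}\Xi+(1-\Pi)(1-W^{-1})w .$$
By Lemma 4.2, this gives $\|w\|_0^\circ\le C|\lambda|\,\|w\|_0^\circ$, with $C$ independent of $\omega$, $\lambda$ and $\tilde K$. Hence $w=0$ if $\lambda_0$ is small.

Now let $\lambda$ be real. The complex conjugate of $\mathcal T$ solves (1.1), and the corresponding $\tilde K$ has the same norm as $K$. So $\mathcal T$ is real, which completes (a).

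A real solution as in (b) can be translated so that $\int\tilde\Phi=0$, without increasing its norm. The corresponding $\tilde K$ then satisfies $\|\tilde K\|_\tau^\circ\le C\rho\le\rho_0$ for small $\rho$, and thus equals $K$. Our solution itself obeys the bound in (b) when $\lambda_0$ is small. This proves (b).

Finally, under (3.5) each argument of $\chi$ has modulus at least $1$. Each nonresonant $G_{qjk}$ thus coincides with $L_{qjk}^{-1}$ near $M(\omega,\lambda)$. The differential of $G$ in $M$ is computed entry by entry, so it is complex linear at this point. All other ingredients of $\mathcal F$ are holomorphic in $(u,\lambda)$. Hence the real differential
$$d_\lambda u=(1-d_u\mathcal F)^{-1}d_\lambda\mathcal F$$
is complex linear. Since $\mathcal T$ is a holomorphic function of $u$, (c) follows. ∎

## Appendix

**Proof of (6.1).** If $\gamma>1$, (H1) gives $\mu_{j+1}-\mu_j\ge c'\langle j\rangle^{\gamma-1}$ for all $j\in\mathbb Z$, with $c'>0$. This implies the first bound. It also implies $\langle j\rangle^\xi\le C|\mu_j-\mu_k|$ for $j\ne k$, which is the second bound with $c_*=0$.

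If $\gamma=1$, then $\mu_{l+1}-\mu_l=c_1+O(\langle l\rangle^{-\xi})$ for all $l\in\mathbb Z$. Hence, for $j\neq k$,
$$|\mu_j-\mu_k-c_1(j-k)|\le C\sum_{l\text{ between }j\text{ and }k}\langle l\rangle^{-\xi}.$$
The right side is at most $\frac12c_1|j-k|$ for all but finitely many pairs. Since the $\mu_j$ are distinct, the first bound follows. As $\langle j\rangle\le\langle l\rangle\langle j-k\rangle$ and $\xi\le1$, the right side is also at most $C|j-k|^2\langle j\rangle^{-\xi}$. This gives the second bound with $c_*=c_1$. ∎

**Extension of the bound in (H2) to complex points.** Let $s'=s+\xi-\gamma$. By analyticity of $U$, compactness of $\mathbb T^d$ and Cauchy's estimate in $\mathcal R_0$, the functions $\partial_{x_k}U$ are holomorphic and bounded, uniformly in $k$, on a complex $3r$-neighborhood of the torus, for some $r>0$. We measure $x$ in the norm of $\mathcal R_s$, and take $r$ so small that (H2) applies at the real points of this neighborhood. The sums
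$$\Sigma_n=\sum_{2^n\le k<2^{n+1}}|\partial_{x_k}U|$$
are then at most $C2^n$ everywhere, and at most $C2^{-ns'}$ at real points.

Let $z$ be a real point within $r$ of the torus, and let $z'$ be a real vector with $|z'|\le r$. The function $t\mapsto\log\Sigma_n(z+tz')$ is subharmonic near the closed unit disc. The maximum principle in the upper half disc gives, for $0<\eta<1$,
$$\Sigma_n(z+i\eta z')\le C\,2^{n\alpha-ns'(1-\alpha)},$$
where $\alpha$ is the harmonic measure of the half circle seen from $i\eta$. Since $\alpha\to0$ as $\eta\to0$, we can fix $\eta$ so that $\sum_n2^{n(s'-\xi/2)}\Sigma_n$ converges uniformly at these points, which fill a complex neighborhood of the torus. There $\partial_xU$ is bounded and holomorphic with values in the complexification of $\mathcal R_{s'-\xi/2}$. ∎

## References

[AS1] Alazard, T. and C. Shao: KAM via standard fixed point theorems. arXiv:2312.13971 (2023).

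[AS2] Alazard, T. and C. Shao: Paracomposition operators and paradifferential reducibility. arXiv:2410.17211 (2024).

[B1] Bourgain, J.: Construction of quasi-periodic solutions for Hamiltonian perturbations of linear equations and applications to nonlinear PDE. Internat. Math. Res. Notices, no. 11, 475–497 (1994).

[B2] Bourgain, J.: Quasi-periodic solutions of Hamiltonian perturbations of 2D linear Schrödinger equations. Ann. of Math. **148**, 363–439 (1998).

[BGK] Bricmont, J., K. Gawędzki and A. Kupiainen: KAM theorem and quantum field theory. Comm. Math. Phys. **201**, 699–727 (1999).

[BKS] Bricmont, J., A. Kupiainen and A. Schenkel: Renormalization group and the Melnikov problem for PDE's. Comm. Math. Phys. **221**, 101–140 (2001).

[Bo] Bony, J.-M.: Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires. Ann. Sci. École Norm. Sup. **14**, 209–246 (1981).

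[CW] Craig, W. and C. E. Wayne: Newton's method and periodic solutions of nonlinear wave equations. Comm. Pure Appl. Math. **46**, 1409–1498 (1993).

[CY] Chierchia, L. and J. You: KAM tori for 1D nonlinear wave equations with periodic boundary conditions. Comm. Math. Phys. **211**, 497–525 (2000).

[D] Delort, J.-M.: Periodic solutions of nonlinear Schrödinger equations: a paradifferential approach. Anal. PDE **4**, 639–676 (2011).

[E] Eliasson, L. H.: Perturbations of stable invariant tori for Hamiltonian systems. Ann. Scuola Norm. Sup. Pisa **15**, 115–147 (1988).

[GG] Gentile, G. and G. Gallavotti: Degenerate elliptic resonances. Comm. Math. Phys. **257**, 319–362 (2005).

[H] Hörmander, L.: The Nash–Moser theorem and paradifferential operators. In *Analysis, et cetera*, Academic Press, 429–449 (1990).

[K] Kuksin, S. B.: Hamiltonian perturbations of infinite-dimensional linear systems with an imaginary spectrum. Funct. Anal. Appl. **21**, 192–205 (1987).

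[M] Moser, J.: Convergent series expansions for quasi-periodic motions. Math. Ann. **169**, 136–176 (1967).

[P] Pöschel, J.: A KAM-theorem for some nonlinear partial differential equations. Ann. Scuola Norm. Sup. Pisa **23**, 119–148 (1996).

[PR] *Proof of the Poincaré resonance conjecture.* Preprint, arXiv:2612.28524 (2026).

[Py] Pyartli, A. S.: Diophantine approximations on submanifolds of Euclidean space. Funct. Anal. Appl. **3**, 303–306 (1969).

[W] Wayne, C. E.: Periodic and quasi-periodic solutions of nonlinear wave equations via KAM theory. Comm. Math. Phys. **127**, 479–528 (1990).

[Y] You, J.: Perturbations of lower dimensional tori for Hamiltonian systems. J. Differential Equations **152**, 1–29 (1999).
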